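# Potential Energy Landscape of the Two-Dimensional XY Model: Exponentially Many Stationary Points of Every Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of stationary points of given Hessian index is widely expected to grow exponentially with system size. For the two-dimensional $XY$ model without disorder, this expectation has rested on numerical samples for small lattices. We prove it for all indices at once: on every sufficiently large periodic square lattice with $N$ sites, the number of nonsingular stationary points of index $I$ lies between $\exp(cN)$ and $4^{N-1}$ for each $0\le I\le N-1$, with $c>0$ independent of $I$ and $N$. The case $I=0$ settles the conjecture that the model has exponentially many local minima. Small and large indices are obtained from pinned vortices whose charges screen one another, and intermediate indices from collinear configurations whose index can be computed exactly.

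## I. Introduction

Energy landscape theory describes a many-body system through the points at which the gradient of its potential energy vanishes [1]. These are classified by their index, the number of negative Hessian eigenvalues. Minima have index zero and transition states have index one. Arguments that divide a system into independent subsystems predict exponentially many stationary points of each index [2,3].

Here we test this prediction analytically for the $XY$ model on a periodic $L\times L$ square lattice with $N=L^2$ sites. Each site carries an angle, and
$$
H=\sum_b\,[1-\cos\nabla_b\theta], \tag{1}
$$
where $\nabla_b\theta$ is the difference across the nearest-neighbor bond $b$, oriented rightwards or upwards. The same function is the Landau gauge functional of compact $U(1)$ lattice gauge theory on the trivial orbit, and the potential of the Kuramoto model with identical frequencies. The subsystem argument does not apply directly, because vortices interact logarithmically and only the lattice can pin them.

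Mehta, Hughes, Kastner and Wales [4] sampled stationary points of all indices for $L\le10$. Their counts of minima and transition states are consistent with exponential growth, while those at intermediate indices are limited by the sample size. We prove exponential growth at every index, with a uniform lower bound on the rate.

Section II summarizes earlier work, and Sec. III collects the tools. The results are stated and proved in Sec. IV and discussed in Sec. V.

## II. Previous results

Stationary points satisfy $\sum_{y\sim x}\sin(\theta_y-\theta_x)=0$ at every site $x$. Their Hessian is the quadratic form
$$
Q(v)=\sum_b a_b(\nabla_bv)^2,\qquad a_b=\cos\nabla_b\theta. \tag{2}
$$
We remove global rotations by fixing one angle. A stationary point is *nonsingular* if the kernel of $Q$ consists of the constants. We write $n_I$ for the number of nonsingular stationary points of index $I$.

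The stationary points are known for the fully connected model [5] and for the chain [6]. In two dimensions, Nerattini *et al.* [7] studied the Ising configurations $\theta_x\in\{0,\pi\}$, which are all stationary, and sampled their indices numerically. They also constructed exponentially many singular stationary points. Hence $H$ is not a Morse function, and the Morse inequalities cannot be applied to $n_I$.

Exponential growth of $n_0$ was conjectured by Hughes, Mehta and Skullerud [8] and examined numerically in Refs. [4,9]. Rigorous upper bounds follow from algebraic geometry [10] and, for planar graphs with angle differences at most $\pi/2$, from winding numbers [11,12]. Exponentially many stable states are known on special graphs, such as rings attached to a tree [13].

The closest existence results concern lattice vortices and screw dislocations. Alicandro *et al.* [14] obtained metastable states under structural assumptions on the potential. Hudson and Ortner [15] constructed stable arrays on the triangular lattice, assuming that a single core is stable. The separation they require depends on the number of defects. An exponential count calls for a fixed positive density of defects, and this is the main difficulty below.

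## III. Analytic methods

The letters $c,C$ denote positive constants that may change from line to line. Distances $d$ are taken in the maximum norm.

For any function $g$ on a square box of side $n\ge2$,
$$
|g(p)-g(p')|^2\le C\ln n\sum_{\rm box}(\nabla g)^2 . \tag{3}
$$
This follows from the cosine expansion of $g$ and the Cauchy–Schwarz inequality, since the inverse nonzero eigenvalues of the Laplacian sum to $O(n^2\ln n)$.

We also use the additivity of inertia: when a nonsingular block of a quadratic form is eliminated, its index adds to that of the remaining Schur complement.

Two kinds of local defect will occur.

- A *flip block* consists of the 40 bonds of a $5\times5$ square of sites. The four bonds at its center form its *star*.
- A *core block* consists of the four sides of a plaquette, called *core bonds*, and the twelve other sides of the four adjacent plaquettes.

Blocks are always disjoint, and $T$ denotes the set of centers of flip blocks. Put $\beta=2\pi/5$. For a small $\delta>0$, we call weights $a_b$ *regular* if they lie in the following ranges.

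| Bond | Range of $a_b$ |
|---|---|
| star | $[-1,-1+\delta]$ |
| other bond of a flip block | $[1-\delta,1]$ |
| core | $[-\delta,1]$ |
| any other ("ordinary") | $[\cos\beta,1]$ |

A function $v$ is *balanced* if $\sum_{y\sim x}a_{xy}(v_y-v_x)=0$ for all $x\in T$. Let $v_1,\dots,v_4$ be its values at the neighbors of $x\in T$ in cyclic order, and $\bar v$ their mean. Define
$$
\Sigma_x(v)=\sum_i(v_i-\bar v)^2,\qquad \Sigma=\sum_{x\in T}\Sigma_x .
$$

**Lemma 1.** There are $\delta,\lambda>0$ such that, for regular weights and balanced $v$,
$$
\sum_{b\in B}a_b(\nabla_bv)^2\ge\lambda\sum_{b\in B}(\nabla_bv)^2
$$
on every block $B$. On a connected lattice, the form (2) with regular weights is therefore nonsingular and has index $|T|$.

*Proof.* In a core block, each core difference is the sum of three ordinary differences, and the four triples are disjoint. It suffices to take $3\delta<\cos\beta$.

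In a flip block, let $\mathcal D$ be the sum of $(\nabla_b v)^2$ over the 36 bonds outside the star. The eight bonds of the inner ring contribute at least $\frac12\sum_i(v_i-v_{i+1})^2\ge\Sigma_x$. The other 28 bonds connect the four neighbors through the outer ring. Thus $\mathcal D=\Sigma_x$ forces $\Sigma_x=0$ and hence $\mathcal D=0$. In finite dimension, this gives $\Sigma_x\le(1-\lambda_0)\mathcal D$ for some $\lambda_0>0$.

Balance means that $v_x$ minimizes $t\mapsto\sum_i|a_i|(v_i-t)^2$. So the star contributes at least $-\Sigma_x$, and its squared differences are at most $C\mathcal D$. Take $\delta<\lambda_0/2$.

Finally, $Q$ is negative definite on functions supported on $T$. Their $Q$-orthogonal complement consists of the balanced functions, on which $Q$ is positive modulo constants. ∎

We fix $\delta$ and take $\lambda\le\cos\beta$. The next lemma uses Widman's hole-filling argument [16].

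**Lemma 2.** Let the weights be regular, and let $\sum_{y\sim x}a_{xy}(v_y-v_x)=0$ inside a box of radius $r$. Let $\mathcal D(\rho)$ be the sum of $(\nabla v)^2$ over the concentric box of radius $\rho$. There is a universal $\alpha>0$ such that $\mathcal D(\rho)\le C(\rho/r)^\alpha\mathcal D(r)$ for $1\le\rho\le r$.

*Proof.* Let $10\le\rho\le r/4$. Choose a cutoff $\chi$ that equals one up to radius $2\rho$, vanishes beyond $3\rho$, and has $|\nabla\chi|\le C/\rho$. Let $v_0$ be the mean of $v$ on the annulus between $\rho$ and $4\rho$. Multiply the equation by $\chi(v-v_0)$ and sum by parts.

By Lemma 1, the bonds of the inner box, together with the blocks meeting it, contribute at least $\lambda\mathcal D(\rho)$. By the Poincaré inequality on the annulus, the other terms are bounded by $C[\mathcal D(4\rho)-\mathcal D(\rho)]$. Hence $\mathcal D(\rho)\le\frac{C}{C+\lambda}\mathcal D(4\rho)$, and iteration gives the claim. ∎

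## IV. Analytic results

### A. Numbers of stationary points

**Theorem.** There are $c>0$ and $L_0$ such that, for all $L\ge L_0$ and all $0\le I\le N-1$,
$$
\exp(cN)\le n_I\le4^{N-1}. \tag{4}
$$
More precisely, with $J=\min(I,N-1-I)$:

(a) $n_I\ge\exp(cN)\binom{\lceil N/30\rceil}{J}$ if $J\le N/30$;

(b) $n_I\ge2^{N/200}$ if $J\ge\lfloor N/30\rfloor$ and $L$ is even;

(c) $n_I\ge2^{J-201L}$ if $J\ge\lfloor N/30\rfloor$ and $L$ is odd.

The upper bound is the known Bézout bound (cf. [10]). In the variables $\cos\theta_x$ and $\sin\theta_x$, nonsingular stationary points are isolated solutions of $2(N-1)$ quadratic equations in as many unknowns.

For the lower bounds, consider the map $\theta_{(x,y)}\mapsto\theta_{(x,y)}+\pi(x+y)$. It sends $H$ to $4N-H$ and $I$ to $N-1-I$. For odd $L$, it also inserts a twist of $\pi$ across both periods. It is therefore enough to treat $I\le(N-1)/2$, provided that for odd $L$ we allow both twists $\vartheta\in\{0,\pi\}$.

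### B. Minima and saddles of small index

We prove (a) by minimizing a modified energy over both the angles and the vortex charges. We then show that the modification is not felt at the minimizer. Let $R$ be a large integer, to be fixed later, and let $L$ be large compared with $R$. Until $R$ is fixed, all constants are independent of $R$, $L$ and $T$.

**Step 1: the modified energy.** Take a product grid $\mathcal Z$ of plaquettes with $2\lfloor L/2R\rfloor$ rows and as many columns, and with spacings in $[R,2R]$. Its cardinality $M$ satisfies $N/4R^2\le M\le N/R^2$. Put a core block at every $z\in\mathcal Z$.

From a square array of $\lfloor L/5\rfloor^2$ sites of spacing five, delete those within distance $R/8+3$ of $\mathcal Z$. At most $M(R/20+3)^2$ sites are deleted, so at least $N/30$ remain. Let $T$ be any set of $I$ remaining sites.

Choose even $C^2$ functions $U_b$ with $U_b(0)=0$ whose second derivatives lie everywhere in the regular range for $b$. For a small fixed $\delta_1>0$, we require that

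- $U_b(t)=1-\cos t$ for $|t|\le\beta$ on ordinary bonds;
- $U_b(t)=1-\cos t$ for $|t|\le\pi/2+\delta_1$ on core bonds;
- $U_b(t)=\cos t-1$ on stars, and $U_b(t)=1-\cos t$ on the other bonds of flip blocks, for $|t|\le\delta_1$.

We call these intervals *windows*. Bonds of the same kind get the same function. On core bonds, we let $U_b''$ rise quickly to $1/2$ outside the window, so that $tU_b'(t)\ge\lambda t^2$ after decreasing $\lambda$.

For a real bond field $\phi$, define
$$
F(\phi)=\sum_bU_b(\phi_b),\qquad j_b=U_b'(\phi_b).
$$
Note that $|j_b|\le|\phi_b|$. Call $\phi$ *admissible* if

- its curl is $2\pi q_z$, with $q_z=\pm1$, on $\mathcal Z$, and zero elsewhere;
- its circulations along the two periods lie in $\vartheta+2\pi\mathbb Z$.

The charges then sum to zero. Call $\phi$ *balanced* if $j$ has zero divergence on $T$.

For balanced admissible $\phi$, on each flip block and on each single bond outside the flip blocks,
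$$
\sum\phi_bj_b\ge\lambda\sum\phi_b^2,\qquad \sum U_b(\phi_b)\ge\tfrac{\lambda}{2}\sum\phi_b^2 . \tag{5}
$$
On a flip block, the first inequality is Lemma 1 with $a_b=j_b/\phi_b$. The second has the same proof: balance maximizes the concave star energy over the central angle, so this energy is at least $-\Sigma_x/2$.

Any field $\phi$ can be made balanced by adding the gradient of a unique function supported on $T$. Denote the result by $\phi^\sharp$. Since $U_b''\le1$ and the star potentials are concave, for balanced $\phi$ and any $\eta$,
$$
F((\phi+\eta)^\sharp)\le F(\phi)+\langle j,\eta\rangle+\tfrac12\|\eta\|^2. \tag{6}
$$

**Step 2: selection of the charges.** For a function $g$ on plaquettes, let $(\partial g)_b$ be its value to the left of $b$ minus its value to the right. Then $\langle\partial g,\eta\rangle=\sum_pg_p\operatorname{curl}_p\eta$.

For distinct plaquettes $p,p'$, solve the Neumann problem on a box of side $d(p,p')+1$ containing both. By (3), this gives a *dipole field* supported in the box, with curl $2\pi(\mathbf 1_p-\mathbf 1_{p'})$ and squared norm at most $C\ln[1+d(p,p')]$. Its circulations lie in $2\pi\mathbb Z$, because some cycle in each direction avoids the box.

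Partition $\mathcal Z$ into pairs of horizontal neighbors. A *target* $\tau$ assigns opposite unit charges to the members of each pair, so there are $2^{M/2}$ targets. Add the dipole fields of the pairs, which have bounded overlap, and the constant field $\vartheta/L$. Applying (6) at $\phi=0$, we obtain a balanced admissible field with charges $\tau$ and $F\le C_1M\ln R$.

For each target, let $\phi$ minimize
$$
F(\phi)+20C_1\ln R\;\#\{z:q_z\ne\tau_z\} \tag{7}
$$
over balanced admissible fields. A minimizer exists by (5), and it satisfies
$$
0\le F(\phi)\le C_1M\ln R,\qquad \#\{z:q_z\ne\tau_z\}\le M/20. \tag{8}
$$
The binary entropy of $1/20$ is less than $0.29$. A given $q$ thus arises from at most $2^{0.29M}$ targets, and we obtain at least $2^{M/5}$ different charge patterns for each $T$.

**Step 3: screening.** We show that every such minimizer satisfies
$$
\sum_{d(b,p_0)\le R}\phi_b^2\le C\ln^6R\qquad\text{for every plaquette }p_0. \tag{9}
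$$

Taking small gradients $\eta$ in (6) shows that $j$ is divergence free. Hence $j=\partial\psi+\bar j$, with $\bar j$ constant in each direction. Taking $\eta=\pm2\pi/L$ on all bonds of one direction gives $|\bar j_b|\le\pi/L$, so $\|\bar j\|\le C$.

If $q_z=1$ and $q_{z'}=-1$, the two charges can be exchanged by adding twice a dipole field. The penalty in (7) changes by at most $C\ln R$. Since $d(z,z')\ge R$, minimality and (6) give
$$
\psi_z-\psi_{z'}\le C\ln d(z,z')\le\kappa\,d(z,z'),\qquad \kappa=C_2\frac{\ln R}{R}, \tag{10}
$$
where we take $C_2\ge\pi$. This is an analog of the Efros–Shklovskii stability condition [17]. Define
$$
f(p)=\min_{z':\,q_{z'}=-1}[\psi_{z'}+\kappa\,d(p,z')],\qquad u=\psi-f .
$$
By (10), $u_z\le0$ at positive charges. By definition, $u_z\ge0$ at negative charges. Also $f$ is $\kappa$-Lipschitz. Therefore
$$
q_zu_z=-|u_z|,\qquad |(\partial u)_b-j_b|\le2\kappa. \tag{11}
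$$

For $\ell\ge R$, put $w_p=\exp[-d(p,p_0)/\ell]$. Let $w_b$ be the weight to the left of $b$, and $u_b$ the value of $u$ to its right. Define
$$
X=\sum_bw_b\phi_b^2,\qquad Y=\sum_zw_z|u_z|,\qquad m=\max_p|u_p| .
$$
By (11), $\langle\phi,\partial(wu)\rangle=-2\pi Y$. Expanding $\partial(wu)=w_b\,\partial u+u_b\,\partial w$, we find
$$
\sum_bw_b\phi_bj_b+2\pi Y\le C\sum_bw_b|\phi_b|\,(\kappa+|u_b|/\ell).
$$
The weight varies by a factor $1+O(1/\ell)$ on a block. For large $R$, the first sum is therefore at least $\lambda X/2$, by (5). Using the Cauchy–Schwarz inequality and $\sum_pw_p\le C\ell^2$, we obtain
$$
X+Y\le C\kappa^2\ell^2+C\ell^{-2}\sum_pw_pu_p^2 .
$$
Now compare each $u_p$ with the value at the nearest grid plaquette, using (3) on boxes of side $2R+1$. Since $|\partial u|\le|\phi|+2\kappa$ and $u_z^2\le m|u_z|$,
$$
\sum_pw_pu_p^2\le CR^2\left[mY+(X+\kappa^2\ell^2)\ln R\right].
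$$
Choose $\ell^2=C_3R^2(m+\ln R)$, with $C_3$ large enough that the terms in $X$ and $Y$ can be absorbed on the left. For every $p_0$, this yields
$$
X+Y+\kappa^2\ell^2\le C(m+\ln R)\ln^2R. \tag{12}
$$

Suppose that $m>\ln^4R$, and choose $p_0$ with $|u_{p_0}|=m$. For $d(p,p_0)\le\ell$, Eqs. (3) and (12) give
$$
|u_p-u_{p_0}|^2\le C(\ln R+\ln m)\,m\ln^2R\le m^2/4
$$
when $R$ is large. So $u$ has one sign and $|u|\ge m/2$ throughout this ball.

If $\ell\ge L/2$, the ball is the whole torus. This contradicts (11), since charges of both signs occur. Otherwise the ball contains at least $c\ell^2/R^2\ge cm$ grid plaquettes, and $Y\ge cm^2$. Then (12) gives $m\le C\ln^2R$, again a contradiction. Hence $m\le\ln^4R$, and (12) proves (9).

**Step 4: a reference vortex.** Center a box of radius $\lfloor R/8\rfloor$ at $z\in\mathcal Z$, so that sites have half-integer coordinates. This box meets no flip block.

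In the quarter $|y|\le x$, prescribe $\theta=\pm\pi/4$ on $y=\pm x$ and minimize the energy of the ordinary bonds, with free outer boundary. The minimizer is unique by strict convexity, and hence odd in $y$. Replacing it by $\operatorname{sgn}(y)\min(|\theta|,\pi/4)$ does not raise the energy, so $0\le\theta\le\pi/4$ for $y>0$.

Extend it to the box by quarter turns, each of which adds $\pi/2$ to the angle. The resulting bond field $\phi^*$ has curl $2\pi$ at $z$ and zero curl elsewhere, and its core values are $\pm\pi/2$. Its current is divergence free, since forces on the diagonals cancel by reflection. Comparison with the polar angle gives $\|\phi^*\|^2\le C\ln R$.

Bonds that do not cross an axis have $|\phi_b^*|\le\pi/4$. An ordinary bond crossing an axis has $|\phi_b^*|=2t$, where $t=\theta(x,1/2)$ for some $x\ge3/2$. Equilibrium at that site gives $U'(2t)\le3U'(\pi/4-t)$. Since $\sin(\pi/3)>3\sin(\pi/12)$, we have $t<\pi/6$. Thus $|\phi_b^*|<\pi/3<\beta$ on all ordinary bonds.

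**Step 5: removal of the modification.** In the box around $z$, write $\phi-q_z\phi^*=\nabla v$. Subtracting the equilibrium equations shows that $v$ satisfies the equation of Lemma 2 with the regular weights
$$
a_b=\int_0^1U_b''(q_z\phi_b^*+t\nabla_bv)\,dt .
$$
By (9) and Lemma 2,
$$
(\phi_b-q_z\phi_b^*)^2\le CR^{-\alpha/2}\ln^6R
$$
for all bonds within distance $\sqrt R$ of $z$.

Any bond farther from $\mathcal Z$ lies at the center of a box of radius $\sqrt R/2$ that meets no core block. There $\phi$ is itself a gradient, and Lemma 2 with $a_b=j_b/\phi_b$ gives the same bound for $\phi_b^2$.

Now fix $R$ so large that every $\phi_b$ lies in the interior of its window. By admissibility, $\phi=\nabla\theta \pmod{2\pi}$ for a configuration with twist $\vartheta$. Add $\pi$ to the angles on $T$. Near the resulting configuration,
$$
H=8I+F. \tag{13}
$$
It is therefore a stationary point of $H$ with regular Hessian weights. By Lemma 1, it is nonsingular and has index $I$.

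The stationary point determines $T$, as the set of sites whose four bond angles are close to $\pi$. It then determines $\phi$ and $q$. We have thus found at least $2^{M/5}\binom{\lceil N/30\rceil}{I}$ distinct points, which proves (a). ∎

### C. Intermediate indices on even lattices

We now use Ising configurations, with spins $\sigma_x=\cos\theta_x=\pm1$ and Hessian weights $\sigma_x\sigma_y$. Divide the torus into two horizontal strips with even numbers of rows $r_1>r_2\ge L/40$.

In strip 2, put $\sigma=(-1)^{x+y}$. In strip 1, put $\sigma=1$, except that $\sigma=-1$ on a set $T$. Choose $T$ from an array of spacing five, at distance at least $L/100$ from both interfaces.

**Lemma 3.** For large $L$, this configuration is nonsingular and has index $r_2L+|T|$.

*Proof.* The weights of the $2L$ interface bonds form a diagonal matrix $S$. Because $r_1$ and $r_2$ are even, they equal $(-1)^x$ on one interface and $-(-1)^x$ on the other. Eliminating $T$ removes $|T|$ negative directions and leaves
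$$
Q_1(u)-Q_2(v)+\langle u-v,S(u-v)\rangle .
$$
Here $u$ and $v$ are the values on the two strips, and the last term involves their boundary rows. The form $Q_2$ is the Dirichlet form of strip 2. We have $Q_1=Q_1^0-2\Sigma$, where $Q_1^0$ is the Dirichlet form of strip 1 minimized over the values on $T$. Lemma 1 gives $Q_1\ge\lambda Q_1^0$.

*Passage to currents.* As in the cycle-space method of Ref. [18], we express the index through currents. For $j\in\mathbb R^{2L}$ orthogonal to the constant vector $\mathbf 1$, define
$$
\langle j,G_ij\rangle=\max_u\,[2\langle j,u\rangle-Q_i(u)],
$$
and set $G_i\mathbf 1=0$. Define $G_1^0$ from $Q_1^0$ in the same way. Put $A=S+G_1-G_2$, and consider
$$
Q_1(u)-Q_2(v)+2\langle j,u-v\rangle-\langle j,Sj\rangle .
$$
Eliminating $j$ shows that this form has index $I-|T|+L$ and the same nullity as the Hessian.

Alternatively, eliminate $u$ and $v$. Their relative constant pairs with $\langle j,\mathbf 1\rangle$, which gives one negative direction and imposes $j\perp\mathbf 1$. The rest of $v$ gives $r_2L-1$ negative directions. What remains is $-\langle j,Aj\rangle$ on $\mathbf 1^\perp$. It is thus enough to show that $A$, as a form on $\mathbf 1^\perp$, is nonsingular with $L$ positive directions.

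*The case without flips.* Decompose $j$ by momentum $k\in(-\pi,\pi]$ and by parity under exchange of the interfaces. Put $\cosh\gamma=2-\cos k$. Solving the Laplace equation on a clean strip of $r$ rows gives the eigenvalues
$$
G^{\rm even}=\tfrac12\left[\coth\tfrac\gamma2\coth\tfrac{\gamma r}2-1\right],\qquad
G^{\rm odd}=\tfrac12\left[\coth\tfrac\gamma2\tanh\tfrac{\gamma r}2-1\right].
$$
At $k=0$, the even eigenvalue is zero by convention, and the odd one is $(r-1)/2$.

Hence $G_1^0-G_2$ has eigenvalues $-\mu_k\le0$ on even modes and $\nu_k>0$ on odd modes. All are $O(L)$, and those with $|k|\ge\pi/2$ are at most $\exp(-cL)$ in modulus.

The matrix $S$ exchanges the even mode $k$ with the odd mode $k+\pi$. So $A_0=S+G_1^0-G_2$ splits into blocks
$$
\begin{pmatrix}-\mu_k&1\\1&\nu_{k+\pi}\end{pmatrix},
\quad\text{with inverses}\quad
\frac1{1+\mu_k\nu_{k+\pi}}\begin{pmatrix}-\nu_{k+\pi}&1\\1&\mu_k\end{pmatrix}.
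$$
Thus $A_0$ has $L$ eigenvalues of each sign, and $\langle\mathbf 1,A_0^{-1}\mathbf 1\rangle<0$. If $\Pi$ projects onto $|k|<\pi/2$, then
$$
\|A_0^{-1}\|\le CL,\qquad \|\Pi A_0^{-1}\Pi\|\le\exp(-cL).
$$

*The effect of flips.* Put $D=G_1-G_1^0\ge0$, and let $u^0$ be the clean potential generated by $j$. Since $2\Sigma\le(1-\lambda)Q_1^0$,
$$
\langle j,Dj\rangle=\max_g\,[2\Sigma(u^0+g)-Q_1^0(g)]\le C\Sigma(u^0).
$$
We always have $\Sigma(u^0)\le Q_1^0(u^0)\le CL\|j\|^2$. Modes with $|k|\ge\pi/2$ decay exponentially into the strip, and $T$ lies at depth at least $L/100$. Therefore
$$
\|D^{1/2}\|\le CL^{1/2},\qquad \|D^{1/2}(1-\Pi)\|\le\exp(-cL).
$$
It follows that $P=D^{1/2}A_0^{-1}D^{1/2}$ has norm less than one for large $L$.

Consequently $A_0+tD$ is invertible for $0\le t\le1$, and $A=A_0+D$ has $L$ eigenvalues of each sign. Moreover,
$$
A^{-1}=A_0^{-1}-A_0^{-1}D^{1/2}(1+P)^{-1}D^{1/2}A_0^{-1}\le A_0^{-1},
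$$
so $\langle\mathbf 1,A^{-1}\mathbf 1\rangle<0$. The $A$-orthogonal complement of $\mathbf 1^\perp$ is spanned by $A^{-1}\mathbf 1$, which is thus a negative direction. Hence $A$ is nonsingular on $\mathbf 1^\perp$ and has $L$ positive directions there. ∎

Given $\lfloor N/30\rfloor\le I<N/2$, choose the even number $r_2$ so that
$$
N/200\le I-r_2L<N/200+2L .
$$
Then $L/40\le r_2<L/2$, and at least $N/60$ sites are available for $T$. The number of subsets of size $I-r_2L$ is at least $2^{N/200}$. This proves (b). ∎

### D. Intermediate indices on odd lattices

A horizontal antiferromagnetic strip cannot close when $L$ is odd, so we use diagonal strips. Put $(\xi,\zeta)=(x+y,x-y)$. Sites then have $\xi\equiv\zeta\pmod2$, and bonds join $(\xi,\zeta)$ to $(\xi+1,\zeta\pm1)$.

For odd $s$, let $\Lambda_s$ be the torus with periods $(s,\pm L)$. It has $s$ diagonals of $L$ sites each, and $\Lambda_L$ is the original lattice. A spin pattern has *type* $h=\pm1$ if
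$$
\sigma(\xi+s,\zeta\pm L)=h\,\sigma(\xi,\zeta).
$$
On $\Lambda_L$, the two types correspond to the two twists. Patterns that differ by a global sign are identified.

The next lemma is a lattice version of the cancellation of complementary media in optics [19].

**Lemma 4.** A nonsingular pattern of type $h$ and index $I'$ on $\Lambda_s$ yields $2^{WL}$ distinct nonsingular patterns of type $(-1)^Wh$ and index $I'+WL$ on $\Lambda_{s+2W}$.

*Proof.* Keep the spins for $0\le\xi\le s$, choose them arbitrarily for $s<\xi\le s+W$, and set
$$
\sigma(s+W+i,\zeta)=(-1)^i\sigma(s+W-i,\zeta),\qquad 0\le i\le W.
$$
This gives the stated type and number of patterns.

Mirror-image bonds in the inserted strip have opposite weights. Let $u_i$ and $v_i$ be the values of a function on the diagonals $s+W-i$ and $s+W+i$, so that $u_0=v_0$. The strip contributes $B(u,u)-B(v,v)$ to the Hessian, where $B$ is the bilinear form of its first half.

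Let $\mathcal S$ be the $WL$-dimensional space of mirror-symmetric functions supported on $i<W$. The Hessian vanishes on $\mathcal S$, and it pairs $g\in\mathcal S$ with a general function as $B(g,u-v)$.

This pairing between $(g_0,\dots,g_{W-1})$ and $(u_i-v_i)_{i=1}^W$ is block triangular. Up to multiplication by diagonal sign matrices, each diagonal block is the identity plus a cyclic shift of order $L$. It is invertible because $L$ is odd.

Thus $\mathcal S^\perp=\{u=v\}$ has codimension $WL$. The Hessian splits into a nonsingular form with $WL$ directions of each sign and the form induced on $\mathcal S^\perp/\mathcal S$. On this quotient, the strip contributes nothing and its two outer diagonals are identified. The induced form is therefore the Hessian on $\Lambda_s$. ∎

Fix the desired type $h$, and let $\lfloor N/30\rfloor\le I<N/2$.

**Case 1: $I\le N/2-55L$.** Choose $W$ with $(-1)^W=h$ and $0\le I-WL<2L$. Then $s=L-2W\ge110$.

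A flip block fits in a square of radius four in the coordinates $(\xi,\zeta)$. So $\Lambda_s$ holds $\lfloor s/10\rfloor\lfloor L/5\rfloor\ge2L$ disjoint blocks. Reverse $I-WL$ of their centers in the uniform pattern. Lemmas 1 and 4 give $2^{WL}\ge2^{I-2L}$ nonsingular patterns of index $I$.

**Case 2: $I>N/2-55L$.** Fix $s=401$ and $W=(L-s)/2$. Then $WL\ge I-201L$. By Lemma 4, we need just one nonsingular pattern on $\Lambda_s$, of prescribed type and of index
$$
I'=I-WL\in(sL/2-55L,\;sL/2).
$$

View $\Lambda_s$ as a ring of $L$ layers in the $\zeta$ direction, with $s$ sites in each cross-section. Give $\ell_2$ consecutive layers negative weights. Give the other $\ell_1=L-\ell_2$ layers positive weights, apart from the stars of a set $T$ of reversed spins. The type is $(-1)^{\ell_2}$.

Choose $\ell_2$ of the required parity and $2s\le|T|<4s$ so that
$$
I'=|T|+s(\ell_2-1)+(2s-1). \tag{14}
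$$
Then $L/3<\ell_2<\ell_1$ for large $L$. Eliminating the interiors of the two segments accounts for the first two terms of (14). We show that $T$ can be placed so that the remaining form on the two interfaces is negative definite modulo constants. This supplies the last term.

Let $g$ denote the interface values, $\Delta$ the difference of their two means, and $g'$ their mean-zero part. Let $E_\ell(g)$ be the minimal Dirichlet energy of a clean segment of length $\ell$.

The constant transverse mode contributes $2s\Delta^2/\ell$ to $E_\ell$. The other harmonic modes vary as $\rho^{\pm\zeta}$, where
$$
\rho+\rho^{-1}=2/\cos(\pi n/s),\qquad 1\le n<s .
$$
The cosine is nonzero because $s$ is odd, so we may take $0<|\rho|<1$. Up to exponentially small terms, the contribution of these modes is independent of $\ell$ and invariant under cyclic shifts of either end. Hence
$$
E_{\ell_1}(g)-E_{\ell_2}(g)\le-2s\Delta^2/L^2+C\exp(-cL)\|g'\|^2. \tag{15}
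$$
Let $u^0$ be the clean harmonic extension of $g$ into the positive segment. Using it as a trial function shows that the interface form is at most
$$
E_{\ell_1}(g)-E_{\ell_2}(g)-2\Sigma(u^0). \tag{16}
$$

The decaying harmonic functions on a half-infinite cylinder form a space of dimension $s-1$. Each nonzero one has $\Sigma_x>0$ at arbitrarily distant sites $x$. Otherwise it would be constant, hence zero, far away, which is impossible since $\rho\ne0$.

We can therefore choose successively at most $s-1$ sites, with disjoint blocks inside the cylinder, such that the sum of their $\Sigma_x$ is positive definite on this space. These sites do not depend on $L$. Use them at both ends of the positive segment, and place the remaining points of $T$ anywhere in it with disjoint blocks.

Near the ends, $u^0$ differs from the decaying extension of $g'$, up to a constant, by $O(|\Delta|/L+\exp(-cL)\|g'\|)$. For large $L$, this gives
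$$
\Sigma(u^0)\ge c\|g'\|^2-C\Delta^2/L^2 .
$$
In (16), bound $-2\Sigma$ above by $-\varepsilon\Sigma$ with a small fixed $\varepsilon>0$, and use (15). The result is negative unless $g'=0$ and $\Delta=0$, that is, unless $g$ is constant. This completes the proof of (c), and of the Theorem. ∎

### E. Energies at stationary points

The constructions also control the energy density $e=H/N$. By (8) and (13), the points of Sec. IV B satisfy
$$
0\le e-8I/N\le C_1R^{-2}\ln R .
$$
Since $R$ can be any sufficiently large constant, there are exponentially many nonsingular minima with $e<\varepsilon$ for every $\varepsilon>0$. The rate depends on $\varepsilon$.

Counting negative bonds gives $e=4I/N+1/50+O(1/L)$ in Sec. IV C, and $e=4I/N+O(1/L)$ in Case 1 of Sec. IV D. At the single index $I=\lfloor N/30\rfloor$, there are thus exponentially many nonsingular stationary points with $e<0.16$, and exponentially many with $e>0.26$. The sharp correlation between index and energy seen in Ref. [4] may describe typical points, but exponentially many points depart from any single curve.

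## V. Discussion and Conclusions

We have proved that $\ln n_I$ is of order $N$ at every Hessian index of the two-dimensional $XY$ model. This establishes the exponential growth of the numbers of minima and transition states conjectured and observed in Refs. [4,8,9]. It also covers the intermediate indices, where sampling is least informative.

The ratios $\ln n_I/\ln n_{I'}$ studied in Ref. [4] stay bounded away from zero and infinity, uniformly in both indices. The growth is unaffected by identifying symmetry-related points, because the symmetry group has only $O(N)$ elements after the global rotation is fixed. For minima, the result gives exponentially many stable phase-locked states of the Kuramoto model on the square torus, and exponentially many stable Gribov copies of the trivial $U(1)$ orbit.

The constants are not sharp, and the proof gives no useful numerical value for $c$ or $L_0$. We have not shown that $N^{-1}\ln n_I$ converges, or that the index distribution is binomial. Whether minima and transition states have exactly the same exponential rate also remains open.
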